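\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\ov}{\overline v}
\newcommand{\uv}{\underline v}
\DeclareMathOperator{\spb}{spb}
\begin{document}

\title{Global dynamics of competition models with nonlocal dispersals: the sharp condition for general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-species Lotka--Volterra competition model with nonlocal dispersals, Bai and Li proved that the linear stability of the semi-trivial steady states determines the global dynamics, provided that the kernels $k,p$ are symmetric and the competition coefficients satisfy $bc\le1$. We drop the symmetry and show that their classification holds for all growth rates if and only if
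$$(bc)^2+18\,bc+8(bc)^{3/2}\cosh(\ell/2)\le27,$$
where $\ell\in[0,\infty]$ depends only on the kernels. This range is $bc\le1$ exactly when the kernels are reversible with a common weight. It is empty exactly when $k(x,y)/k(y,x)$ or $p(x,y)/p(y,x)$ is unbounded. Outside the range, each part of the classification fails. We also find the necessary and sufficient condition for location-dependent coefficients and for mixtures of local and nonlocal dispersals.
\end{abstract}

\section{Introduction}
Many organisms move by jumps rather than by small random steps, and such movement is modelled by an integral operator \cite{HMMV}. When wind or a current drives the jumps, the rates of travel from $y$ to $x$ and from $x$ to $y$ differ. We determine how much asymmetry of this kind is compatible with simple global dynamics in the model
\begin{equation}\label{sys}
\begin{cases}
u_t=d\K[u]+u(m(x)-b_1(x)u-c(x)v)&\text{in }\bar\Omega\times[0,\infty),\\
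v_t=D\PP[v]+v(M(x)-b(x)u-c_1(x)v)&\text{in }\bar\Omega\times[0,\infty).
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $u,v$ are the densities of two competitors, $d,D>0$ are their dispersal rates, and $m,M$ are their growth rates. The operators are $\K[\phi]=I_k\phi-a_k\phi$ and $\PP[\phi]=I_p\phi-a_p\phi$, where
$$I_k\phi(x)=\int_\Omega k(x,y)\phi(y)\,dy,\qquad a_k(x)=\int_\Omega k(y,x)\,dy .$$

\subsection{Background and motivations}
Let $b_1=c_1=1$ and let $b,c$ be constants. In the ODE model the condition $bc\le1$ rules out bistability, and the outcome of competition can be read from linear stability. Lou \cite{Lou} conjectured that, for $b,c<1$, this remains true under random diffusion in a heterogeneous habitat. He and Ni \cite{HN} proved it for $bc\le1$, by testing the linearized equations with squares of the eigenfunctions and factorizing a cubic form. Bai and Li \cite{BL1} obtained the same classification for \eqref{sys} with symmetric kernels. They also allowed mixed dispersals, and variable coefficients subject to
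\begin{equation}\label{old}
\max b\cdot\max c\le\min b_1\cdot\min c_1 .
\end{equation}

For differential operators, sufficient conditions covering gradient drifts or variable coefficients were later given in \cite{ZX,GHN,NSW,ZTX}. Examples in \cite{GHN,ZTX} show that the condition $bc\le1$ alone is then not enough. Chen, Shi, Shuai and Wu \cite{CSSW} treated patch models with a cycle-balanced connection matrix. In all these works each dispersal operator is self-adjoint with respect to a fixed weight. For general kernels, the closest result known to us is \cite{BL2}, which requires one dispersal rate to be small.

Two questions were left open. Bai and Li \cite{BL2} asked whether nonsymmetric kernels can produce several positive steady states under weak competition. The authors of \cite{CSSW} conjectured that their classification holds without cycle balance. We answer the first question affirmatively and disprove the conjecture.

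\subsection{Main results: nonlocal dispersal strategies}
Let $\X=C(\bar\Omega)$, let $\X_+$ be its cone of nonnegative functions, and let $\X_{++}=\X_+\setminus\{0\}$. We write $\phi\gg0$ if $\phi$ is a bounded Borel function on $\bar\Omega$ with positive infimum. Throughout, we assume the following.
\begin{itemize}
\item[\textbf{(C1)}] $m,M,b,c,b_1,c_1\in\X$ and $b,c,b_1,c_1\gg0$.
\item[\textbf{(C2)}] $k,p\in C(\mathbb R^n\times\mathbb R^n)$ are nonnegative, are positive on the diagonal, and have integral one over $\mathbb R^n$ in each variable.
\end{itemize}
Semi-trivial steady states are denoted by $(u_d,0)$ and $(0,v_D)$. Their linear stability is governed, respectively, by the spectral bounds in $\X$
$$\mu=\spb(D\PP+M-bu_d),\qquad \nu=\spb(d\K+m-cv_D).$$
A positive value means instability.

For each $w\gg0$, the equation
\begin{equation}\label{weight}
\rho(x)\int_\Omega k(x,y)w(y)\,dy=\int_\Omega k(y,x)\rho(y)w(y)\,dy
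\end{equation}
has a positive solution $\rho=\rho^k_w\in\X$, unique up to a factor (Lemma \ref{lem-weight}). We call it the \emph{weight} of $w$. Put
$$\Lambda_k(x,y)=\sup_{w\in\X,\ w\gg0}\log\frac{\rho^k_w(x)}{\rho^k_w(y)},\qquad
\ell=\sup_{x,y\in\bar\Omega}\big[\Lambda_p(x,y)+\Lambda_k(y,x)\big]\in[0,\infty].$$
If $k$ is symmetric, its weights are constant and $\Lambda_k=0$. Next set
$$\kappa=\frac{bc}{b_1c_1},\qquad h=\frac12\log\frac{b^3b_1}{c^3c_1},\qquad
\Theta=\operatorname{arcosh}\frac{27-18\kappa-\kappa^2}{8\kappa^{3/2}}\quad(\kappa\le1).$$
These are functions of $x$. Our condition is
\begin{itemize}
\item[\textbf{(S)}] $\kappa\le1$ in $\bar\Omega$, and for all $x,y\in\bar\Omega$,
$$h(x)-h(y)+\Lambda_p(x,y)+\Lambda_k(y,x)\le\Theta(x)+\Theta(y).$$
\end{itemize}
It does not involve $d,D,m$ or $M$. \emph{The first main result} is that it suffices.

\begin{thm}\label{thm1}
Assume \textbf{(S)}, and assume that \eqref{sys} has two semi-trivial steady states.
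\begin{itemize}
\item[(i)] If $\mu>0$ and $\nu>0$, there is a unique positive steady state, and it is globally asymptotically stable relative to $\X_{++}\times\X_{++}$.
\item[(ii)] If $\mu>0\ge\nu$, then $(0,v_D)$ is globally asymptotically stable relative to $\X_{++}\times\X_{++}$.
\item[(iii)] If $\nu>0\ge\mu$, then $(u_d,0)$ is globally asymptotically stable relative to $\X_{++}\times\X_{++}$.
\item[(iv)] If $\mu\le0$ and $\nu\le0$, then $\mu=\nu=0$, $b_1u_d=cv_D$ and $bu_d=c_1v_D$. Every solution with nonzero data in $\X_+\times\X_+$ converges in $\X\times\X$ to one of the steady states $(\theta u_d,(1-\theta)v_D)$, $0\le\theta\le1$.
\end{itemize}
\end{thm}

\emph{The second main result} is that none of the four statements survives without \textbf{(S)}.

\begin{thm}\label{thm2}
Assume that \textbf{(S)} fails. Fix $d,D>0$ and prescribe a strict sign for each of $\mu$ and $\nu$. Then there are $m,M\in\X$ such that both semi-trivial steady states exist, $\mu$ and $\nu$ have the prescribed signs, and no steady state attracts all solutions with data in $\X_{++}\times\X_{++}$. If both signs are positive and $\kappa\le1$, there are at least two positive steady states in $\X\times\X$.
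\end{thm}

For constant coefficients, \textbf{(S)} reads $\kappa\le1$ and $\ell\le2\Theta$. This gives the following statement.

\begin{cor}\label{cor}
Let $b_1=c_1=1$ and let $b,c$ be constants. Then (i)--(iv) hold for all $m,M$ admitting two semi-trivial steady states if and only if
$$(bc)^2+18\,bc+8(bc)^{3/2}\cosh(\ell/2)\le27 .$$
\end{cor}

The largest admissible $bc$ is $1-\ell^2/32+O(\ell^4)$ for small $\ell$, and it is asymptotic to $(27/4)^{2/3}e^{-\ell/3}$ for large $\ell$. \emph{The third main result} relates $\ell$ to the kernels. Let
$$A_k=\inf\{A\ge0:\ k(x,y)\le e^Ak(y,x)\text{ for all }x,y\in\bar\Omega\}\in[0,\infty].$$

\begin{thm}\label{thm3}
\begin{itemize}
\item[(i)] $\ell=0$ if and only if there is one positive $\rho\in\X$ such that both $\rho(x)k(x,y)$ and $\rho(x)p(x,y)$ are symmetric on $\bar\Omega\times\bar\Omega$.
\item[(ii)] $\ell<\infty$ if and only if $A_k$ and $A_p$ are finite.
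\item[(iii)] $\ell\le C_kA_k+C_pA_p$. The constant $C_k$ depends only on $\Omega$, on $\max_{\bar\Omega\times\bar\Omega}k$, and on numbers $r,\delta>0$ such that $k\ge\delta$ for $|x-y|\le r$; likewise for $C_p$. If $p$ is symmetric, then $\ell\ge A_k$.
\end{itemize}
\end{thm}

Thus the full range $bc\le1$ is lost for every irreversible kernel, even when $k=p$. If $k(x,y)>0=k(y,x)$ for a single pair of points of $\bar\Omega$, then no value of $bc$ is small enough. For Gaussian kernels $G(x-y-\xi)$ and $G(x-y-\xi')$ with unit covariance, the weights are $e^{-2\xi\cdot x}$ and $e^{-2\xi'\cdot x}$, so $\ell=2\sup_{x,y\in\Omega}(\xi-\xi')\cdot(x-y)$.

Theorem \ref{thm2} uses growth rates that may differ and may change sign, as \cite{BL1} permits. We do not determine the threshold within smaller classes, such as $m=M$.

The proofs keep the cubic test of \cite{HN,BL1}. In place of symmetry we use the weight of the \emph{difference} of two ordered steady states, through an entropy inequality of Donsker--Varadhan type \cite{DV}. For necessity, we observe that weights depend on $w$ only through the $L^1$ topology, whereas the cubic form is sensitive to $L^3$. Thin spikes therefore control the form without disturbing the weights.

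\subsection{Main results: mixed dispersal strategies}
For $\alpha,\beta\in[0,1]$, replace $\K$ and $\PP$ in \eqref{sys} by $\alpha\K+(1-\alpha)\Delta$ and $\beta\PP+(1-\beta)\Delta$, with a Neumann condition wherever the Laplacian is present. If $\alpha<1$, define the weight of a positive $w\in C^1(\bar\Omega)$ by
\begin{equation}\label{weightmix}
(1-\alpha)\operatorname{div}(w^2\nabla\rho)+\alpha w\Big(\int_\Omega k(y,x)\rho(y)w(y)\,dy-\rho\,I_kw\Big)=0,\qquad\partial_{\mathbf n}\rho=0,
\end{equation}
and take the supremum defining $\Lambda_k$ over these $w$. Do the same for $p$ if $\beta<1$.

\begin{thm}\label{thm4}
With these definitions, Theorem \ref{thm1} holds for the mixed system. If \textbf{(S)} fails, then for any $d,D>0$ there are $m,M\in\X$ with two semi-trivial steady states and $\mu<0$, $\nu<0$.
\end{thm}

For symmetric kernels, and also for pure diffusion, the sharp condition is therefore
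$$\kappa\le1,\qquad|h(x)-h(y)|\le\Theta(x)+\Theta(y).$$
It is strictly weaker than \eqref{old}. For example, it allows $b=c=b_1=c_1$ to be any positive continuous function.

Section 2 collects preliminary facts. Sections 3, 4 and 5 prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. Section 6 treats mixed dispersals, and Section 7 treats hostile surroundings and patch models.

\section{Preliminaries}
Constants $C,c_0>0$ may change from line to line.

\subsection{Single-species model}
For $q\in\X$ consider
\begin{equation}\label{single}
u_t=d\K[u]+u(q-b_1u).
\end{equation}
We use two known facts, from \cite{LCW} and \cite[Theorem 2.1]{BL1} respectively.

\begin{thm}\label{known}
(a) With $\phi$ ranging over the positive functions in $\X$,
$$\spb(d\K+q)=\inf_\phi\max_{\bar\Omega}\frac{d\K[\phi]+q\phi}{\phi}=\sup_\phi\min_{\bar\Omega}\frac{d\K[\phi]+q\phi}{\phi}.$$
In particular, $\spb(d\K+q)\ge\max(q-da_k)$.

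(b) If $\spb(d\K+q)>0$, then \eqref{single} has a unique positive steady state $S_1(q)\in\X$. Otherwise it has none, and we put $S_1(q)=0$. In both cases every solution with data in $\X_{++}$ converges to $S_1(q)$ in $\X$.
\end{thm}

Define $S_2$ in the same way from $D,\PP,c_1$. By comparison, $S_1$ and $S_2$ are nondecreasing in $q$.

Since $\Omega$ is connected and $k(x,x)>0$, some iterate of the kernel $k$ is positive on $\bar\Omega\times\bar\Omega$. Expanding $e^{s\delta I_k}$ in its power series gives the following (compare \cite[Lemma 4.2]{BL1}). If $f\ge0$ and $f_t\ge\delta I_kf-Cf$ with $\delta>0$, then
\begin{equation}\label{harnack}
f(x,t+s)\ge c_0\int_\Omega f(y,t)\,dy\qquad(x\in\bar\Omega,\ 1\le s\le3).
\end{equation}
In the same way, solutions with data in $\X_{++}$ are positive for $t>0$.

\begin{lem}\label{lem-pert}
Let $u$ solve \eqref{single} with data in $\X_{++}$ and with $q$ replaced by a bounded continuous $\tilde q(x,t)$. If $\tilde q\le q+o(1)$, then $u\le S_1(q)+o(1)$. If $\tilde q\ge q-o(1)$, then $u\ge S_1(q)-o(1)$. Here $o(1)$ is uniform in $x$ as $t\to\infty$.
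\end{lem}
\begin{proof}
By comparison it suffices to show that $S_1(q\pm\varepsilon)\to S_1(q)$ in $\X$ as $\varepsilon\downarrow0$. If $S_1(q)\gg0$, then $(1\pm C\varepsilon)S_1(q)$ are upper and lower solutions for $q\pm\varepsilon$. If $S_1(q)=0$, fix $\eta>0$ and a large constant initial value. The solution for $q$ is below $\eta$ at some time. For small $\varepsilon$ so is the solution for $q+\varepsilon$, and the latter lies above $S_1(q+\varepsilon)$.
\end{proof}

\subsection{Competition models}
Denote the right-hand sides of \eqref{sys} by $\mathcal F(u,v)$ and $\mathcal G(u,v)$. The system is an ODE in the space of pairs of bounded Borel functions, and its nonnegative solutions are bounded. It preserves the competitive order $u\le u'$, $v\ge v'$.

We use the classical monotone iteration (see \cite{Pao}). Let $\ou_0=u_d$, $\ov_0=v_D$, and
\begin{align*}
\uu_j&=S_1(m-c\ov_j),&\uv_j&=S_2(M-b\ou_j),\\
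\ou_{j+1}&=S_1(m-c\uv_j),&\ov_{j+1}&=S_2(M-b\uu_j).
\end{align*}

\begin{prop}\label{prop-it}
These sequences have pointwise limits $0\le\uu\le\ou$ and $0\le\uv\le\ov$. The pairs $E^+=(\ou,\uv)$ and $E^-=(\uu,\ov)$ solve $\mathcal F=\mathcal G=0$ at every point of $\bar\Omega$. Moreover:
\begin{itemize}
\item[(a)] If $\nu>0$ then $\uu\gg0$, and if $\nu\le0$ then $E^-=(0,v_D)$. If $\mu>0$ then $\uv\gg0$, and if $\mu\le0$ then $E^+=(u_d,0)$.
\item[(b)] If $E^+=E^-$ on $\bar\Omega$, this steady state is continuous and attracts, in $\X\times\X$, every solution with data in $\X_{++}\times\X_{++}$.
\end{itemize}
\end{prop}
\begin{proof}
By induction, $\ou_j,\ov_j$ decrease and $\uu_j,\uv_j$ increase. By Lemma \ref{lem-pert} and induction, every solution with data in $\X_{++}\times\X_{++}$ satisfies, for each $j$,
$$\uu_j-o(1)\le u\le\ou_j+o(1),\qquad\uv_j-o(1)\le v\le\ov_j+o(1).$$
Hence the limits are ordered, and they solve the equations by dominated convergence. If $\nu>0$, then $\uu\ge\uu_0\gg0$. If $\nu\le0$, then $\uu_j=0$ and $\ov_j=v_D$ for all $j$. The same reasoning applies to $\mu$. In case (b), Dini's theorem shows that $\ou_j-\uu_j$ and $\ov_j-\uv_j$ tend to zero uniformly.
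\end{proof}

\subsection{Weights and a cubic form}
\begin{lem}\label{lem-weight}
Let $w\in L^1(\Omega)$ with $w>0$ a.e. Then \eqref{weight} has a unique positive solution $\rho^k_w\in\X$ with maximum $1$. The map $w\mapsto\rho^k_w$ is continuous from $L^1$ to $\X$.
\end{lem}
\begin{proof}
The function $I_kw$ is continuous and positive. The operator
$$T\rho(x)=\frac1{I_kw(x)}\int_\Omega k(y,x)\rho(y)w(y)\,dy$$
maps the closed convex set $\{\rho\in\X_+:\int\rho wI_kw=1\}$ into a bounded equicontinuous subset of itself. By Schauder's theorem it has a fixed point. The zero set of a nonnegative fixed point is open and closed, so the fixed point is positive. Subtracting from one positive solution the largest possible multiple of another gives uniqueness.

If $w_j\to w$ in $L^1$, then $I_kw_j\to I_kw$ uniformly, and \eqref{weight} shows that the functions $\rho^k_{w_j}$ are equicontinuous. Every limit solves \eqref{weight} for $w$ and has maximum $1$.
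\end{proof}

By approximation, $\log(\rho^k_w(x)/\rho^k_w(y))\le\Lambda_k(x,y)$ for every $w\gg0$, continuous or not. Equation \eqref{weight} says that
\begin{equation}\label{pi}
d\pi=\rho^k_w(x)k(x,y)w(x)w(y)\,dx\,dy\quad\text{has equal marginals.}
\end{equation}

\begin{lem}\label{lem-cubic}
Let $0<\kappa\le1$, $t\in\mathbb R$ and $P(s)=1-\kappa s+\kappa^{3/2}e^ts^2(s-1)$. If $|t|\le\Theta$, then $P\ge0$ on $[0,\infty)$. If $t>\Theta$, then $P(s)<0$ for some $s\in(0,1)$. If $t<-\Theta$, then $P(s)<0$ for some $s>1/\kappa$.
\end{lem}
\begin{proof}
Put $\lambda=\kappa^{3/2}e^t$ and $R(s)=(1-\kappa s)/(s^2(1-s))$. Then $P=s^2(1-s)(R-\lambda)$, and $P\ge0$ on $[1,1/\kappa]$. So it suffices to show that
$$R_+:=\inf_{(0,1)}R=\kappa^{3/2}e^{\Theta},\qquad R_-:=\sup_{(1/\kappa,\infty)}R=\kappa^{3/2}e^{-\Theta}.$$
For $\kappa=1$ we have $R=s^{-2}$ and $\Theta=0$, and this is clear.

For $\kappa<1$ both extrema are positive and are attained at interior points. If $R_+\le\lambda\le R_-$, the cubic $P$ would have four roots, counted with multiplicity. Hence $R_+>R_-$. For $\lambda=R_\pm$ the cubic has a double root, so its discriminant
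$$\lambda\big(4\lambda^2-(27-18\kappa-\kappa^2)\lambda+4\kappa^3\big)$$
vanishes. Thus $R_+R_-=\kappa^3$ and $R_++R_-=2\kappa^{3/2}\cosh\Theta$.
\end{proof}

The lemma is applied through the following identities. If $W>0$ and $Z=(b/c_1)sW$, then
\begin{equation}\label{subst}
\begin{split}
W^2(b_1W-cZ)&=b_1W^3(1-\kappa s),\\
Z^2(c_1Z-bW)&=b_1W^3\kappa^{3/2}e^hs^2(s-1).
\end{split}
\end{equation}

\section{Proof of Theorem \ref{thm1}}
We begin with the inequality that replaces symmetry.

\begin{lem}\label{lem-key}
Let $w\gg0$, let $\rho=\rho^k_w$, and let $g$ be bounded and measurable. Suppose that for every $\varepsilon>0$ there is $\phi\gg0$ with
\begin{equation}\label{hyp}
g\le d\Big(\frac{\K[w]}w-\frac{\K[\phi]}\phi\Big)+\varepsilon .
\end{equation}
Then $\int\rho w^2g\le0$, and equality holds only if $g=0$ a.e.
\end{lem}
\begin{proof}
Let $f=\phi/w$ and $\tau(x,y)=f(y)/f(x)$. Then \eqref{hyp} reads
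\begin{equation}\label{hyp2}
w(x)^2g(x)\le d\int_\Omega k(x,y)w(x)w(y)(1-\tau)\,dy+\varepsilon w(x)^2 .
\end{equation}
By \eqref{pi}, $\int\log\tau\,d\pi=0$. Therefore
$$\int\rho w^2g\le-dJ_\varepsilon+C\varepsilon,\qquad J_\varepsilon=\int(\tau-1-\log\tau)\,d\pi\ge0,$$
with $C$ independent of $\varepsilon$. This proves the inequality.

If equality holds, then $J_\varepsilon\to0$. Since $(1-\tau)_+^2\le2(\tau-1-\log\tau)$, \eqref{hyp2} gives $\int\rho w^2g_+\le CJ_\varepsilon^{1/2}+C\varepsilon\to0$. So $g\le0$ a.e., and hence $g=0$ a.e.
\end{proof}

\begin{lem}\label{lem-diff}
Let $\uu\gg0$ and $w=\ou-\uu\gg0$. Put $r=\uu/\ou$ and $\phi=rw$. Then
$$\frac{\K[\ou]}{\ou}-\frac{\K[\uu]}{\uu}\le\frac{\K[w]}w-\frac{\K[\phi]}\phi .$$
\end{lem}
\begin{proof}
Since $w=(1-r)\ou$, the right side minus the left side equals
$$\int_\Omega k(x,y)\Big(\frac{\ou(y)}{\ou(x)}-\frac{w(y)}{w(x)}\Big)\Big(\frac{r(y)}{r(x)}-1\Big)dy
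=\int_\Omega k(x,y)\frac{\ou(y)\,(r(y)-r(x))^2}{w(x)r(x)}\,dy\ge0.\qedhere$$
\end{proof}

\begin{prop}\label{prop-main}
Assume \textbf{(S)}. Then either $E^+=E^-$ on $\bar\Omega$, or
\begin{equation}\label{deg}
b_1u_d=cv_D\quad\text{and}\quad bu_d=c_1v_D .
\end{equation}
\end{prop}
\begin{proof}
Let $w=\ou-\uu\ge0$ and $z=\ov-\uv\ge0$. Subtracting the equations gives
\begin{equation}\label{weq}
d\K[w]+w\big(m-b_1(\ou+\uu)-c\uv\big)=-c\uu z\le0,
\end{equation}
so $I_kw\le Cw$. If the continuous function $I_kw$ vanishes at a point, then $w=0$ a.e.\ near that point, and hence $I_kw=0$ near it. By connectedness, either $w=0$ a.e.\ or $w\gg0$. The same holds for $z$.

\emph{Step 1.} Suppose that $w\gg0$, and let $g=b_1w-cz$. If $\nu>0$, then
\begin{equation}\label{g1}
g=d\big(\K[\ou]/\ou-\K[\uu]/\uu\big),
\end{equation}
and \eqref{hyp} follows from Lemma \ref{lem-diff}. If $\nu\le0$, then $E^-=(0,v_D)$ and
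\begin{equation}\label{g2}
g=d\K[w]/w+m-cv_D,
\end{equation}
and \eqref{hyp} follows from Theorem \ref{known}(a). So Lemma \ref{lem-key} gives the first of the inequalities
\begin{equation}\label{two}
\int\rho^k_w\,w^2(b_1w-cz)\le0,\qquad\int\rho^p_z\,z^2(c_1z-bw)\le0 .
\end{equation}
The second holds in the same way when $z\gg0$. In particular, $w\gg0$ if and only if $z\gg0$.

\emph{Step 2.} Suppose that $w,z\gg0$. Put $\rho=\rho^k_w$, $\sigma=\rho^p_z$ and $\gamma=h+\log(\sigma/\rho)$. By \textbf{(S)}, $\sup(\gamma-\Theta)\le\inf(\gamma+\Theta)$. Hence there is a constant $\lambda>0$ with $|\gamma+\log\lambda|\le\Theta$ in $\bar\Omega$. By \eqref{subst} and Lemma \ref{lem-cubic},
$$\rho w^2(b_1w-cz)+\lambda\sigma z^2(c_1z-bw)\ge0\quad\text{in }\bar\Omega .$$
Both integrals in \eqref{two} therefore vanish, and Lemma \ref{lem-key} yields
\begin{equation}\label{eqs}
b_1w=cz,\qquad c_1z=bw\quad\text{a.e.}
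\end{equation}

Now $\ou$ and $\uu$, and so also $w$, solve a.e.\ the same linear equation $d\K[\phi]+(m-b_1\ou-c\uv)\phi=0$. Thus $f=\ou/w$ satisfies $f=I_k(wf)/I_kw$ a.e. The right side is a continuous version of $f$, and the set where it attains its maximum is open and closed. So $\ou=\theta w$ a.e.\ for a constant $\theta\ge1$. Likewise $\ov=\theta'z$ a.e.\ with $\theta'\ge1$.

Put $\omega=\theta+\theta'-1$. By \eqref{eqs}, $b_1\ou+c\uv=\omega b_1w$ and $b\uu+c_1\ov=\omega c_1z$. Hence $U=\omega w$ solves $d\K[U]+U(m-b_1U)=0$ a.e. Solving this quadratic for $U(x)$ in terms of $I_kU(x)>0$ shows that $U$ has a positive continuous version, which must be $u_d$. Likewise $\omega z=v_D$ a.e. Now \eqref{eqs} gives \eqref{deg}.

\emph{Step 3.} Suppose that $w=z=0$ a.e. Then at least one of $\mu,\nu$ is positive, since otherwise $w=u_d$. Consider a point where $w>0$. If $\nu>0$, then \eqref{g1} gives there
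$$b_1w-cz=d\,(I_k\ou)\,(1/\ou-1/\uu)<0 .$$
If $\nu\le0$, then \eqref{g2} gives there $b_1w-cz=m-da_k-cv_D\le\nu\le0$. Similarly, $c_1z\le bw$ wherever $z>0$, with strict inequality if $\mu>0$. So if one of $w,z$ is positive at a point, both are, and $b_1c_1<bc$ at that point. This contradicts $\kappa\le1$. Hence $w=z=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{known}(a), \eqref{deg} implies $\mu=\nu=0$. So $E^+=E^-$ in cases (i)--(iii), and Proposition \ref{prop-it} identifies this state $E$ and shows that it is globally attracting.

For stability, note that a neighbourhood of $E$ in $\X_+\times\X_+$ lies, in the competitive order, between two initial values whose solutions converge to $E$. For a positive $E=(u^*,v^*)$ take $(u^*/2,2v^*)$ and $(2u^*,v^*/2)$. For $E=(0,v_D)$ take $(0,2v_D)$ and $(1,v_D/2)$, and symmetrically for $(u_d,0)$. Convergence is thus uniform near $E$, and continuous dependence on bounded time intervals gives stability.

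In case (iv), $E^+=(u_d,0)\ne(0,v_D)=E^-$, so \eqref{deg} holds. It remains to prove convergence, and by Theorem \ref{known}(b) we may assume $u,v>0$. The functions $U=u/u_d$ and $V=1-v/v_D$ satisfy
\begin{equation}\label{UV}
U_t=dQ_1U+b_1u\,(V-U),\qquad V_t=DQ_2V+c_1v\,(U-V),
\end{equation}
where
$$Q_1f(x)=\int_\Omega k(x,y)\frac{u_d(y)}{u_d(x)}\big(f(y)-f(x)\big)\,dy$$
and $Q_2$ is built from $p,v_D$ in the same way. Regard $u,v$ as given coefficients. Then \eqref{UV} is a linear cooperative system solved by $U=V=\text{const}$. Hence $\theta^+(t)=\max_x\max(U,V)$ is nonincreasing and $\theta^-(t)=\min_x\min(U,V)$ is nondecreasing. We show that $\theta^+-\theta^-\to0$ by a Doeblin-type argument.

First, $\int(u+v)$ does not tend to zero. Indeed, let $\rho=\rho^k_{u_d}$. As in Lemma \ref{lem-key}, $\int\rho u_d^2\,Q_1U/U\ge0$, so
$$\frac d{dt}\int\rho u_d^2\log U\ge\int\rho b_1u_d^3\,(V-U).$$
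If $u,v\to0$ in $L^1$, the right side has a positive limit. This is impossible, because $U$ is bounded above.

Since \eqref{UV} is symmetric in its two components, we may assume that $\int u(\cdot,t_j)\ge c_0$ for some $t_j\to\infty$. By \eqref{harnack}, $u\ge c_0$ on $\bar\Omega\times[t_j+1,t_j+3]$. Let $\omega_j=\theta^+(t_j)-\theta^-(t_j)$. At time $t_j$, one of $V-\theta^-(t_j)$ and $\theta^+(t_j)-V$ has integral at least $\omega_j|\Omega|/2$. Suppose it is the first; the other case is the same with signs reversed.

The functions $f=U-\theta^-(t_j)$ and $g=V-\theta^-(t_j)$ are nonnegative for $t\ge t_j$, and $g_t\ge DQ_2g-Cg$. By \eqref{harnack}, $g\ge c_0\omega_j$ on $[t_j+1,t_j+3]$. On that interval $f_t\ge dQ_1f-Cf+c_0\omega_j$, so $f(\cdot,t_j+3)\ge c_0\omega_j$. Thus
$$(\theta^+-\theta^-)(t_j+3)\le(1-c_0)\,\omega_j,$$
with $c_0$ independent of $j$. It follows that $U$ and $V$ converge uniformly to the same constant $\theta$. Since $U>0$ and $V<1$, we have $\theta\in[0,1]$.
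\end{proof}

\section{Proof of Theorem \ref{thm2}}
Assume in this section that \textbf{(S)} fails. We first make both inequalities in \eqref{two} strict.

\begin{prop}\label{prop-spike}
There are positive $w,z\in\X$ with
$$\int\rho^k_w\,w^2(b_1w-cz)<0,\qquad\int\rho^p_z\,z^2(c_1z-bw)<0 .$$
\end{prop}
\begin{proof}
We claim that there are positive $w_0,z_0\in\X$ with weights $\rho=\rho^k_{w_0}$ and $\sigma=\rho^p_{z_0}$, distinct points $x_1,x_2\in\Omega$, and numbers $W_i,Z_i>0$, such that
\begin{equation}\label{sums}
\sum_{i=1}^2\big[\rho W_i^2(b_1W_i-cZ_i)\big](x_i)<0,\qquad\sum_{i=1}^2\big[\sigma Z_i^2(c_1Z_i-bW_i)\big](x_i)<0 .
\end{equation}
Write $Z_i=(b/c_1)(x_i)\,s_iW_i$. By \eqref{subst} the two sums are $\sum W_i^3F_i$ and $\sum W_i^3G_i$, where
$$F_i=\big[\rho b_1(1-\kappa s_i)\big](x_i),\qquad G_i=\big[\sigma b_1\kappa^{3/2}e^h\big](x_i)\,s_i^2(s_i-1).$$
If $\kappa>1$ somewhere, take any $w_0,z_0$, two points where $\kappa>1$, and $1/\kappa(x_i)<s_i<1$. Then all $F_i,G_i$ are negative.

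Otherwise we can choose $w_0,z_0$ and $x_1,x_2$ so that $\gamma=h+\log(\sigma/\rho)$ satisfies $\gamma(x_1)-\gamma(x_2)>\Theta(x_1)+\Theta(x_2)$. The points are distinct, and by continuity they may be taken in $\Omega$. Choose $\lambda>0$ with
$$\gamma(x_1)+\log\lambda>\Theta(x_1),\qquad\gamma(x_2)+\log\lambda<-\Theta(x_2).$$
Lemma \ref{lem-cubic} gives $s_1\in(0,1)$ and $s_2>1/\kappa(x_2)$ with $F_i+\lambda G_i<0$ for $i=1,2$. Note that $F_1>0>F_2$. For $W_1^3=-F_2$ and $W_2^3=F_1$, the first sum is zero and so the second is negative. Increasing $W_2$ slightly proves the claim.

Now take $0\le\chi\in C_c^\infty(\mathbb R^n)$ with $\int\chi^3=1$. Set $\chi_{ij}(x)=j^{n/2}\chi(j(x-x_i))$ and
\begin{equation}\label{spikes}
w_j=w_0+\sum_iW_i\chi_{ij},\qquad z_j=z_0+\sum_iZ_i\chi_{ij}.
\end{equation}
We have $\int\chi_{ij}\to0$, $\int\chi_{ij}^2=O(1)$ and $\int\chi_{ij}^3=j^{n/2}$. By Lemma \ref{lem-weight}, the weights of $w_j$ and $z_j$ converge uniformly to $\rho$ and $\sigma$. So the two integrals for $(w_j,z_j)$, divided by $j^{n/2}$, converge to the sums in \eqref{sums}.
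\end{proof}

\begin{prop}\label{prop-bi}
For any $d,D>0$ there are $m,M\in\X$ with two semi-trivial steady states and $\mu<0$, $\nu<0$.
\end{prop}
\begin{proof}
Take $w,z$ from Proposition \ref{prop-spike}, and for $\varepsilon>0$ set
$$m=\varepsilon b_1w-d\K[w]/w,\qquad M=\varepsilon c_1z-D\PP[z]/z .$$
Then $u_d=\varepsilon w$ and $v_D=\varepsilon z$. Let $\rho=\rho^k_w$, $g=b_1w-cz$ and $\bar g=\int\rho w^2g/\int\rho w^2<0$.

The operator $Q\psi=(\K[w\psi]-\psi\K[w])/w=(I_k(w\psi)-\psi I_kw)/w$ on $\X$ is the sum of an invertible multiplication and a compact operator. Its kernel consists of the constants, as in Step 2 of Proposition \ref{prop-main}. By \eqref{pi}, $\int\rho w^2Q\psi=0$ for all $\psi$. By the Fredholm alternative, $dQ\psi=\bar g-g$ has a solution $\psi\in\X$. For $\phi=w(1+\varepsilon\psi)$ and small $\varepsilon$, we have $\phi\gg0$ and
$$d\K[\phi]+(m-cv_D)\phi=\varepsilon w\,(\bar g+\varepsilon g\psi)<0 .$$
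Thus $\nu<0$ by Theorem \ref{known}(a). The proof that $\mu<0$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Start from the $m,M$ of Proposition \ref{prop-bi}. We build two trapping regions, and then adjust the signs of $\mu,\nu$ by adding small refuges.

\emph{Step 1.} Choose positive $\phi_1,\phi_2\in\X$ with $(d\K+m-cv_D)\phi_1<0$ and $(D\PP+M-bu_d)\phi_2<0$. Let
$$(u_1,v_1)=\big((1-\delta)u_d,\ \delta^2\phi_2\big),\qquad(u_2,v_2)=\big(\delta^2\phi_1,\ (1-\delta)v_D\big).$$
We have $\mathcal F(u_1,v_1)=u_1(\delta b_1u_d-\delta^2c\phi_2)$ and $\mathcal G(u_1,v_1)\le\delta^2\big[(D\PP+M-bu_d)\phi_2+\delta bu_d\phi_2\big]$, and similarly for $(u_2,v_2)$. So for a small fixed $\delta$ we have $u_2<u_1$ and
\begin{equation}\label{barrier}
\mathcal F(u_1,v_1)>0>\mathcal G(u_1,v_1),\qquad\mathcal F(u_2,v_2)<0<\mathcal G(u_2,v_2)\quad\text{in }\bar\Omega .
\end{equation}

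\emph{Step 2.} Fix $L>0$ with $L+m-da_k-2cv_D>0$ and $L+M-Da_p-2bu_d>0$. Fix a constant $N\ge u_2,v_1,2u_d,2v_D$ that is an upper solution of both single-species equations with growth rates $m+L$ and $M+L$. Let $B_1,B_2\subset\Omega$ be disjoint balls of small radius $r$, and put
$$\tilde m=m+L\zeta_1,\qquad\tilde M=M+L\zeta_2 .$$
If $\nu$ is to be negative, take $\zeta_1=0$. Otherwise take a continuous $\zeta_1$, supported in $B_1$, with $0\le\zeta_1\le1=\max\zeta_1$. Choose $\zeta_2$ in $B_2$ according to the sign of $\mu$ in the same way. Tildes will refer to the new system.

Let $(\tilde u_1,\tilde v_1)$ equal $(u_1,v_1)$ outside $B_2$ and $(0,N)$ in $B_2$. Let $(\tilde u_2,\tilde v_2)$ equal $(u_2,v_2)$ outside $B_1$ and $(N,0)$ in $B_1$. For small $r$, these pairs satisfy the non-strict form of \eqref{barrier} for the new system. Outside the modified ball this holds because the integral terms change by $O(r^n)$, and the other refuge acts with the favourable sign. Inside it, this follows from the choice of $N$. By comparison, the closed sets
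$$\{u\ge\tilde u_1,\ v\le\tilde v_1\},\qquad\{u\le\tilde u_2,\ v\ge\tilde v_2\}$$
in $\X_+\times\X_+$ are positively invariant. They are disjoint, and they contain $(u_1,v_1)$ and $(u_2,v_2)$ respectively. So no steady state attracts all positive solutions.

\emph{Step 3.} We have $\tilde v_D\ge v_D$. The function equal to $2v_D$ outside $B_2$ and to $N$ in $B_2$ is, for small $r$, an upper solution of the new single-species equation. Hence $\tilde v_D\le2v_D$ in $B_1$. If $\zeta_1=0$, then $\tilde\nu\le\nu<0$. Otherwise $\tilde\nu\ge\max(\tilde m-da_k-c\tilde v_D)>0$ by the choice of $L$. The sign of $\tilde\mu$ is checked in the same way.

\emph{Step 4.} If both signs are positive, the steady states $E^\pm$ of the new system have components $\gg0$. By Step 2 and Proposition \ref{prop-it}(b), they are distinct. Let $(u,v)$ be either of them, and put $F=dI_ku$, $G=DI_pv$. These functions are continuous and positive. At each $x$, the values $u(x),v(x)$ solve
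$$F/u+\tilde m-da_k=b_1u+cv,\qquad G/v+\tilde M-Da_p=bu+c_1v .$$
The difference of two positive solutions $(u,v)$, $(u',v')$ of this algebraic system solves a homogeneous linear system with determinant
$$\Big(b_1+\frac F{uu'}\Big)\Big(c_1+\frac G{vv'}\Big)-bc .$$
This is positive if $\kappa\le1$, so the positive solution is then unique. Any limit of $(u(x_j),v(x_j))$ with $x_j\to x$ is a positive solution at $x$. Hence $u$ and $v$ are continuous.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
We bound $\Lambda_k$ from below and from above in terms of the kernel.

\begin{lem}\label{lem-low}
If $\Lambda_k$ is bounded above, then $k(y,x)\le e^{\Lambda_k(x,y)}k(x,y)$ for all $x,y\in\bar\Omega$.
\end{lem}
\begin{proof}
Take positive $w_j\in\X$ converging weakly, as measures, to the unit mass at $y$. Their weights satisfy $c_0\le\rho_j\le1$. With $\alpha_j=\int\rho_jw_j$, equation \eqref{weight} gives $\rho_j(x)k(x,y)=\alpha_jk(y,x)+o(1)$ for every $x$. Taking $x=y$ shows that $\alpha_j=\rho_j(y)+o(1)$. Now divide by $\rho_j(y)$.
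\end{proof}

\begin{lem}\label{lem-up}
Let $k\ge\delta$ for $|x-y|\le r$, and let $\bar\Omega$ be covered by $N$ Borel sets of diameter at most $r$, called cells. Put $\Gamma=N^2\delta^{-1}\max_{\bar\Omega\times\bar\Omega}k$. Then $\Lambda_k\le N^2(\Gamma+2)A_k$.
\end{lem}
\begin{proof}
We may assume $0<A=A_k<\infty$. Fix a positive $w\in\X$, let $\rho=\rho^k_w$ and $f=\log\rho$, and write $|E|_w=\int_Ew$. For $\min f<t<\max f$, the sets $\{t<f<t+A\}$ and $\{t-A<f\le t\}$ have positive measure. Intersect each of them with a cell that carries at least $1/N$ of its $w$-mass, and call the results $E_t^+$ and $E_t^-$. The ordered pair of cells so chosen is the \emph{type} of $t$.

By \eqref{pi}, $\pi(\{f>t\}\times\{f\le t\})=\pi(\{f\le t\}\times\{f>t\})$. Since $k(y,x)\le e^Ak(x,y)$, it follows that
$$\iint_{f(y)\le t<f(x)}k(x,y)\big(\rho(x)-e^A\rho(y)\big)w(x)w(y)\,dx\,dy\le0 .$$
The bracket can be negative only if $f(x)<t+A$ and $f(y)>t-A$, and it is always at least $-e^t(e^A-1)$. Hence
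\begin{equation}\label{cut}
\iint_{f(y)\le t<f(x)}k(x,y)\big(\rho(x)-e^A\rho(y)\big)_+w(x)w(y)\,dx\,dy\le\delta\Gamma e^t(e^A-1)|E_t^+|_w|E_t^-|_w .
\end{equation}

Let $s<t$ have the same type, with $t-s>2A$. Restrict the integral in \eqref{cut} at level $t$ to $E_t^+\times E_s^+$, and at level $s$ to $E_t^-\times E_s^-$. On both sets $k\ge\delta$, so
\begin{align*}
(e^t-e^{s+2A})\,|E_s^+|_w&\le\Gamma e^t(e^A-1)\,|E_t^-|_w,\\
(e^{t-A}-e^{s+A})\,|E_t^-|_w&\le\Gamma e^s(e^A-1)\,|E_s^+|_w .
\end{align*}
Multiplying these and taking square roots gives
$$\sinh\Big(\frac{t-s}2-A\Big)\le\Gamma\sinh\frac A2\le\sinh\frac{\Gamma A}2 .$$
So any two levels of the same type differ by at most $(\Gamma+2)A$. There are at most $N^2$ types, and therefore $\max f-\min f\le N^2(\Gamma+2)A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By definition, $\ell$ is the supremum over $w,z$ of the oscillation of $\log(\rho^p_z/\rho^k_w)$. So $\ell=0$ if and only if one function $\rho$ solves \eqref{weight} for all positive $w\in\X$ and for both kernels. This is equivalent to the symmetry in (i).

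If $\ell<\infty$, then $\Lambda_k(y,x)\le\ell-\log(\rho^p_1(x)/\rho^p_1(y))$ is bounded above, and likewise $\Lambda_p$. Lemma \ref{lem-low} then gives $A_k,A_p<\infty$. If $p$ is symmetric, then $\ell=\sup\Lambda_k$, and the same lemma gives $\ell\ge A_k$. The remaining assertions follow from Lemma \ref{lem-up}.
\end{proof}

\section{Models with mixed dispersal strategies}
We prove Theorem \ref{thm4}. The arguments above deal with the two dispersal operators separately. It is therefore enough to give the changes for one operator $\mathcal L=\alpha\K+(1-\alpha)\Delta$ with $\alpha<1$.

Let $\mathbb W$ be the space of functions in $W^{2,q}(\Omega)$, for a fixed $q>n$, that satisfy the Neumann condition. We use standard facts about an elliptic operator plus a nonnegative integral term. The strong maximum principle and the Fredholm alternative hold. The principal eigenvalue is simple and has a positive eigenfunction in $\mathbb W$. Theorem \ref{known} holds with test functions in $\mathbb W$, and so does Lemma \ref{lem-pert}.

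Divided by $w^2$, the left side of \eqref{weightmix} is an operator of this kind. The left side has integral zero for every $\rho\in\mathbb W$, so the principal eigenvalue is zero. Thus the weight exists and is unique up to a factor.

For positive $w\in\mathbb W$, put
$$Q\psi=\frac{\mathcal L[w\psi]-\psi\mathcal L[w]}{w}=\frac{1-\alpha}{w^2}\operatorname{div}(w^2\nabla\psi)+\frac\alpha w\big(I_k(w\psi)-\psi I_kw\big).$$
Equation \eqref{weightmix} says that $\int\rho w^2Q\psi=0$ for all $\psi\in\mathbb W$. Take $\psi=\log f$, where $f=\phi/w$ and $\phi\in\mathbb W$ is positive. With $\tau$ and $d\pi$ given by the same formulas as before, we get
\begin{equation}\label{entropy}
\int\rho w^2\Big(\frac{\mathcal L[\phi]}\phi-\frac{\mathcal L[w]}w\Big)=(1-\alpha)\int\rho w^2|\nabla\log f|^2+\alpha\int(\tau-1-\log\tau)\,d\pi .
\end{equation}

\emph{Sufficiency.} The iterates $\ou_j,\uu_j$ are bounded in $\mathbb W$, so $\ou,\uu\in\mathbb W$, and Proposition \ref{prop-it} holds with the $u$-equation satisfied a.e. By \eqref{weq} and the strong maximum principle, $w\equiv0$ or $w\gg0$. Lemma \ref{lem-diff} holds for $\mathcal L$, because for the Laplacian the right side minus the left side is $2|\nabla r|^2/(r(1-r))$.

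In Step 1 of Proposition \ref{prop-main}, the hypothesis \eqref{hyp} now holds with $\varepsilon=0$: take $\phi=rw$ if $\nu>0$, and the principal eigenfunction if $\nu\le0$. By \eqref{entropy}, $\int\rho w^2g\le0$. Equality forces $f$ to be constant, so $g\le0$, and hence $g=0$ a.e. In Step 2, $\ou/w$ is constant by simplicity of the principal eigenvalue. In Step 3, $w\equiv0$ by continuity. Then $z\equiv0$ as well, by continuity if $\beta<1$, and by the implication $z>0\Rightarrow c_1z\le bw$ if $\beta=1$.

In case (iv), system \eqref{UV} holds with $Q_1$ equal to the operator $Q$ for $w=u_d$. The inequality $\int\rho u_d^2\,Q_1U/U\ge0$ follows from \eqref{entropy}. The estimate \eqref{harnack} follows by dropping the integral term and using the positivity of the Neumann heat kernel of the elliptic part. The rest of the proof is unchanged.

\emph{Necessity.} Choose $w_0,z_0,x_i,W_i,Z_i$ as in \eqref{sums}. For a small fixed $r$, both sums remain negative when the values at $x_i$ are replaced by averages over the spheres $|x-x_i|=r$. We concentrate on these spheres instead of at points. In \eqref{spikes} take
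$$\chi_{ij}(x)=j^{2/5}\chi\big(j(|x-x_i|-r)\big),\qquad0\le\chi\in C_c^\infty(\mathbb R),\quad\chi\not\equiv0 .$$
Also replace $w_0,z_0$ there by smooth functions that satisfy the Neumann condition and converge to them uniformly as $j\to\infty$. Then $w_j\ge c_0$ and $w_j\to w_0$ in $L^2$. The measures $j^{-1/5}\chi_{ij}^3\,dx$ converge to the same positive multiple of surface measure on each sphere.

Let $\rho_j$ be the weight of $w_j$, now normalized in $L^2$. Testing \eqref{weightmix} with $\rho_j$ gives
$$(1-\alpha)\int w_j^2|\nabla\rho_j|^2\le C\Big(\int\rho_jw_j\Big)^2\le C .$$
Along a subsequence, $\rho_j\to\rho_\infty$ weakly in $H^1$ and strongly in $L^2$, and $w_j\nabla\rho_j\rightharpoonup w_0\nabla\rho_\infty$ in $L^2$. We may therefore pass to the limit in the weak form of \eqref{weightmix}, with test functions in $C^1(\bar\Omega)$. So $\rho_\infty$ is the weight of $w_0$.

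The trace inequality $\int_{|x-x_i|=r'}f^2\le C\|f\|_{L^2}\|f\|_{H^1}$ shows that $\rho_j\to\rho_\infty$ in $L^2$ of these spheres, uniformly for $r'$ near $r$. For a purely nonlocal species, the weights converge uniformly by Lemma \ref{lem-weight}. Hence the two integrals in Proposition \ref{prop-spike}, divided by $j^{1/5}$, have negative limits along the subsequence. Since $w_j$ and $z_j$ are smooth, the functions $m,M$ in Proposition \ref{prop-bi} are continuous. Its proof now applies with the operator $Q$ above and $\psi\in\mathbb W$. \qed

\section{Other types of dispersal strategies}
\emph{Hostile surroundings.} Only the continuity of $a_k$ and $a_p$ was used in Sections 2--5. So Theorems \ref{thm1} and \ref{thm2} also hold for $\K[\phi]=I_k\phi-\phi$ and $\PP[\phi]=I_p\phi-\phi$, with the same condition \textbf{(S)}.

\emph{Patch models.} In \cite{CSSW} both species have the same irreducible connection matrix $L$, the growth rates are positive, and $bc\le1$. Section 5 of that paper conjectures that the classification in its Theorem 3.2 holds without cycle balance. That classification excludes two linearly stable semi-trivial equilibria.

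The spikes of Section 4 are not available on finitely many patches, but there is an explicit counterexample. Consider
$$u_i'=(Lu)_i+u_i(m_i-u_i-v_i),\qquad v_i'=(Lv)_i+v_i(M_i-u_i-v_i),\qquad i=1,2,3,$$
with
$$L=\begin{pmatrix}-2&0&400\\2&-1&0\\0&1&-400\end{pmatrix},\quad m=(401,399,1),\quad M=\Big(401-\frac{1198}{401},\ 399-\frac{403}{399},\ \frac{1626}5\Big).$$
The single-species equilibria are $w=(400,400,1)$ and $z=(401,399,5)$. The invasion matrices $L+\operatorname{diag}(m-z)$ and $L+\operatorname{diag}(M-w)$ have diagonals
$$-(2,\,1,\,404)\qquad\text{and}\qquad-\Big(\frac{1599}{401},\ \frac{1201}{399},\ \frac{379}5\Big).$$
If the diagonal is $-(\delta_1,\delta_2,\delta_3)$ with $\delta_i>0$, the characteristic equation is $\prod(\lambda+\delta_i)=800$. So the principal eigenvalue is negative exactly when $\delta_1\delta_2\delta_3>800$. Here the first product is $808$ and the second exceeds $909$. Both semi-trivial equilibria are therefore linearly stable, and the conjecture is false. By continuity, the example persists for $b,c$ slightly below $1$ and for nearby connection matrices with all off-diagonal entries positive.

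\end{document}
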